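\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\BS}{\mathcal{BS}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bd}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Disk potentials and arbitrary Liouville subdomains]{From symplectic cohomology to disk potentials,\\ for arbitrary Liouville subdomains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tonkonog showed that the potentials of monotone Lagrangians which are exact in a Liouville subdomain are closed-open images of one symplectic cohomology class, provided that the subdomain avoids a Donaldson divisor and is compatibly graded. We treat every Liouville subdomain of a closed monotone symplectic manifold, by constructing a Maurer--Cartan element in its symplectic cochains which computes all these potentials.

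We show that a single class still suffices unless the symplectic cohomology has a certain resonance, and that every resonance occurs in a counterexample. When the relative symplectic class is integral, we obtain a canonical class over $\Z$ which is preserved by Viterbo restriction.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Let $X$ be a closed monotone symplectic manifold and $M\subset X$ a Liouville domain. A Lagrangian $L$ which is exact in $M$ bounds no non-constant holomorphic disks there, but it may bound many in $X$. If $L$ is monotone in $X$, those of Maslov index~2 are recorded by its Landau--Ginzburg potential $W_L$.

Tonkonog \cite[Theorem~1.1]{To1} discovered that what these disks do outside $M$ can be stored in one element of $SH^0(M;\C)$, the Borman--Sheridan class. It does not depend on $L$, and its closed-open image is $d\cdot W_L$. He assumes that $M$ is a Liouville subdomain of the complement of a Donaldson divisor of degree $d$, that $c_1(M)=0$, and that the embedding is grading-compatible.

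We remove all three assumptions. The formula then has to become non-linear:
$$
W_L=\CO_L(\beta)+\tfrac12\,\CO^2_L(\beta,\beta)+\tfrac16\,\CO^3_L(\beta,\beta,\beta)+\cdots,
$$
where $\beta$ is a Maurer--Cartan element in the symplectic cochains of $M$, again independent of $L$. We then give conditions under which it reduces to $W_L=\CO_L(\BS)$, and examples where no such reduction is possible.

\subsection{Mirror symmetry context}
Informally, symplectic cochains of $M$ are mirror to polyvector fields on a space $\check M$. Tonkonog's class is mirror to a function, the Landau--Ginzburg model restricted to $\check M$. Turning on a function is only one way to deform $\check M$, and a general embedding $M\subset X$ should give a deformation with components of several degrees. The higher terms above are the curvature which these other components create by interacting with each other.

\subsection{Main results}
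Throughout, $X$ is closed and $\omega=c_1$ on $\pi_2(X)$. A \emph{Liouville subdomain} is a compact codimension zero submanifold $M\subset X$ with a primitive $\theta$ of $\omega|_M$ whose Liouville field points outwards. Its \emph{relative area} is the class
$$
\tau\in H^2(X,M;\R),\qquad \tau(v)=\textstyle\int_v\omega-\int_{\bd v}\theta .
$$
A Lagrangian $L$ in the interior of $M$ is \emph{admissible} if it is closed, connected, oriented, spin, exact for $\theta$, and monotone in $X$, meaning that $\mu=2\omega$ on $\pi_2(X,L)$. We weight all curves with boundary on $L$ by their boundary loops. So $W_L$ and the values of $\CO_L$ lie in the group ring of $\pi_1L$. Evaluating them on a local system $\rho$ gives $W_L(\rho)$ and the coefficient of the unit in the closed-open map to $(L,\rho)$.

Suppose a Hamiltonian orbit $x$ in $M$ has a capping disk $v$ in $X$, and let $\deg(x,v)\in\Z$ be its Floer degree. By monotonicity, the number
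$$
|x|=\deg(x,v)-2\tau(v)\in\R
$$
is independent of $v$, and this is the grading we use. Let $SC^*(M)_a$ be the summand of the symplectic cochain complex spanned by orbits which have a cap with $\tau(v)=a$, and let $SH^*(M)_a$ be its cohomology. Coefficients are real unless stated otherwise.

Symplectic cochains carry $L_\infty$ operations $\ell^k$. There are also higher closed-open maps $\CO^k_L$, which count disks with $k$ interior punctures and one boundary point constraint, and $\CO^1_L=\CO_L$. Both count curves in $M$ only. The precise model, which follows \cite{BES1}, is fixed in Section~\ref{sec:proof}.

\begin{theorem}\label{th:main}
Let $M\subset X$ be any Liouville subdomain. There are cochains $\beta_a\in SC^{2-2a}(M)_a$ for $a>0$, only finitely many of them non-zero in any bounded range of $a$, which satisfy the Maurer--Cartan equations
\begin{equation}\label{eq:mc}
\sum_{k\ge1}\frac1{k!}\sum_{a_1+\dots+a_k=a}\ell^k(\beta_{a_1},\dots,\beta_{a_k})=0\qquad(a>0)
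\end{equation}
and have the following property. For every admissible Lagrangian $L\subset M$,
\begin{equation}\label{eq:main}
W_L=\sum_{k\ge1}\frac1{k!}\sum_{a_1+\dots+a_k=1}\CO_L^k(\beta_{a_1},\dots,\beta_{a_k}).
\end{equation}
\end{theorem}

To see when the higher terms can be removed, put
$$
S(M)=\{a\in(0,1):SH^{2-2a}(M)_a\neq0\}.
$$
A \emph{resonance} is a relation $a_1+\dots+a_k=1$ with all $a_i\in S(M)$, repetitions allowed.

\begin{theorem}\label{th:res}
If $M\subset X$ has no resonance, there is a class $\BS\in SH^0(M)$ such that $\CO_L(\BS)=W_L$ for every admissible $L$.

On the other hand, let $a_1,\dots,a_k$, $k\ge2$, be any positive numbers with sum $1$. They form a resonance for some $M\subset S^2$ containing an admissible $L$ whose potential is not the closed-open image of any class in $SH^*(M)$. If all $a_i\le 2/3$, then $S(M)=\{a_1,\dots,a_k\}$.
\end{theorem}

If $\tau$ is integral then $S(M)$ is empty. In this case a separate argument gives more.

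\begin{theorem}\label{th:int}
Suppose that $\tau$ lifts to $H^2(X,M;\Z)$. There is a class $\BS_M\in SH^0(M;\Z)$, depending only on $M\subset X$, $\theta$ and the lift, such that:
\begin{enumerate}
\item[(i)] $\CO_L(\BS_M)=W_L$ in $\Z[\pi_1L]$ for every admissible $L$;
\item[(ii)] the Viterbo map to a Liouville subdomain $(M',\theta|_{M'})\subset M$ takes $\BS_M$ to $\BS_{M'}$;
\item[(iii)] $\BS_M$ comes from the Floer cohomology of a Hamiltonian of slope less than $1$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the setting of \cite[Theorem~1.1]{To1}, $d\cdot\tau$ is the intersection number with the divisor, and grading-compatibility makes $\tau$ integral \cite[Lemma~5.3]{To1}. So that theorem follows from Theorem~\ref{th:int} by taking the class $d\cdot\BS_M$. The lift of $\tau$ is unique if $H_1(X,M;\Z)$ is torsion-free, for example if $X$ is a Fano variety.
\end{remark}

\begin{remark}
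We do not prove that $\beta$ is independent of choices up to gauge equivalence, or that the class in Theorem~\ref{th:res} is unique. Nor do we identify our elements with those previously built from divisors.
\end{remark}

\subsection{Proof idea}
We replace the divisor by an arbitrary cycle $Z\subset X\setminus M$ dual to $\tau$. It is not symplectic, so we cannot use positivity of intersections to stop curves from breaking along orbits outside $M$. We keep those orbits, and work with the Floer complexes of S-shaped Hamiltonians on the whole of $X$.

Curves with a marked point on $Z$ define a vector field on Floer cochains. Its trajectory $b(T)$ starting at zero consists of Maurer--Cartan elements, and the potential of $L$ deformed by $b(T)$ is exactly $e^TW_L$. Each coefficient of $b(T)$ grows at most at the exponential rate given by a suitable action, and only orbits inside $M$ can attain this rate. The leading asymptotics as $T\to\infty$ give both $\beta$ and \eqref{eq:main}.

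\subsection*{Structure of the paper}
Section~\ref{sec:res} deduces Theorem~\ref{th:res} from Theorem~\ref{th:main} and discusses sharpness. Section~\ref{sec:prep} introduces the action filtration and the Hamiltonians. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}, and Theorem~\ref{th:int} in Section~\ref{sec:int}.

\subsection*{Related work}
Borman--Sheridan classes also appear in \cite{Se,To2}, in the presence of a divisor. The idea that a non-exact embedding should give a Maurer--Cartan element is due to Cieliebak and Latschev in the setting of SFT, see \cite[Section~4]{Si}. In Hamiltonian Floer theory, such elements were constructed for complements of smooth anticanonical divisors by Pomerleano and Seidel \cite{PS}, and for complements of normal crossings divisors by Borman, El~Alami and Sheridan \cite{BES2}. Rabah \cite{Ra} showed that the latter element deforms the exact Fukaya category to the relative one, under a bound on the divisor weights. This is the closest result to Theorem~\ref{th:main}. It concerns the whole category and not just the potential, but it applies only to divisor complements.

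For a general Liouville subdomain, Groman \cite{Gr} compares ambient and intrinsic symplectic cohomology using relative area and an energy gap, and states the Maurer--Cartan description as a conjecture. Our filtration is a version of those in \cite{BSV,Gr}. The formal inputs $\zeta$ and $\eta\zeta$ of Section~\ref{sec:proof}, and the use of a flow generated by $\eta\zeta$, come from \cite{BES2}. There they stand for all intersections with a holomorphic divisor, and the flow runs for time one. We use one marked point at a time, add a linear term to the flow, and pass to infinite time. Trading a Maslov index~2 disk for a disk with a marked point on a cycle is the Auroux--Kontsevich--Seidel argument \cite[Section~6]{Au}, as used in \cite{To1}.

\section{Resonances and symplectic topology of Liouville domains}\label{sec:res}

\subsection{Reduction to a single class}
\begin{proof}[Proof of the first part of Theorem~\ref{th:res}]
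Consider $\mathfrak h=\bigoplus_{0<a\le1}SC^*(M)_a$. We call $a$ the area and grade by $\deg=|\cdot|+2a$. The operations $\ell^k$ add areas, and $\mathfrak h$ becomes an $L_\infty$ algebra if we discard outputs of area greater than~1. By Proposition~\ref{prop:rel}(ii) and (iv) below, the maps $\CO_L^k$ on inputs of total area $1$ form an $L_\infty$ morphism from $\mathfrak h$ to the abelian algebra $\R[\pi_1L]$, placed in degree $2$.

Split the complex $\mathfrak h$, in each area, into its cohomology and an acyclic complex. By the minimal model theorem \cite[Section~4.5]{Ko}, this splitting is the linear term of an $L_\infty$ isomorphism from $\mathfrak h$ to the direct sum of an algebra with $\ell^1=0$ and an acyclic algebra with $\ell^k=0$ for $k\ge2$. The isomorphism is built from the splitting and the $\ell^k$, so it preserves area and does not involve $L$.

It takes $\sum_{a\le1}\beta_a$ to a Maurer--Cartan element $\sum\beta'_a+\ell^1\xi$, where $\beta'_a\in SH^{2-2a}(M)_a$ and $\xi$ lies in the acyclic summand. The flow generated by $\xi$ is a gauge equivalence between this element and $\sum\beta_a'$, so the two have the same image in $\R[\pi_1L]$. Hence \eqref{eq:main} remains true with $\beta'_a$ in place of $\beta_a$ and with the transported morphism, whose linear term is still $\CO_L$. A non-zero term with $k\ge2$ would give a resonance. Therefore $W_L=\CO_L(\beta_1')$, and we put $\BS=\beta_1'$.
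\end{proof}

\begin{example}
Let $\dim X\ge4$ and let $\tau$ be integral for $M_0\subset X$. Attach a Weinstein 1-handle along an arc in $X$, chosen so that the new loop has a cap of irrational relative area. Theorem~\ref{th:int} does not apply to the resulting domain $M$. But restriction to $M_0$ is an isomorphism on symplectic cohomology \cite{Ci}, and it preserves the summands labelled by $a$. So $S(M)=\emptyset$ and Theorem~\ref{th:res} applies.
\end{example}

\begin{corollary}
Let $M\subset X$ be any Liouville subdomain containing an admissible Lagrangian whose potential is a non-constant Laurent polynomial on $H^1(L;\Z)\otimes\C^*$. Then either $SH^0(M)$ contains a polynomial ring, or $SH^{2-2a}(M)_a\ne0$ for some $0<a\le1/2$.
\end{corollary}

\begin{proof}
Every resonance has a term $a_i\le1/2$. If there is no resonance, we argue as in \cite{To1}: the closed-open map to each $(L,\rho)$ is a ring map, so a polynomial annihilating $\BS$ vanishes at all values $W_L(\rho)$ and must be zero.
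\end{proof}

\subsection{Sharpness}
\begin{proof}[Proof of the second part of Theorem~\ref{th:res}]
Let $X=S^2$ have area $2$ and let $L$ be the equator. Choose $k$ points in each open hemisphere, labelled by $a_1,\dots,a_k$. The labels add up to $2$, so $\omega$ has a primitive $\theta$ away from the points which equals $(\pi|z|^2-a_i)\,d\arg z/2\pi$ in a Darboux chart at each point labelled $a_i$. Removing small round disks gives a Liouville domain $M$, and the removed disks have relative areas $a_i$. Since $\int_L\theta=\pm(1-\sum a_i)=0$, the equator is admissible.

The generator $g\in\pi_1L$ has coefficient $\pm1$ in $W_L$. Write $H_1(M)=\Z^{2k}/(1,\dots,1)$, using the boundary circles as generators. Every closed Reeb orbit is a multiple of a basis vector. But $g=\pm(1,\dots,1,0,\dots,0)$ is not such a multiple, because $k\ge2$. So no half-cylinder in $M$ joins $g$ to a generator of $SC^*(M)$, and $g$ has coefficient zero in every closed-open image.

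Finally, $SH^*(M)$ is the sum of $H^*(M)$ and one copy of $H^*(S^1)$ for each $m$-fold cover of a boundary circle, $m\ge1$. Capped by the $m$-fold cover of the removed disk, the even generator of this copy has $(\deg,\tau)=(2m,ma_i)$. Changing the cap adds a multiple of $(4,2)$. Hence $S(M)$ consists of the positive numbers $1-m(1-a_i)$ with $m$ odd. It contains the $a_i$, and nothing else if all $a_i\le2/3$.
\end{proof}

\begin{remark}
When all $a_i=1/k$, the domain is the complement of a Donaldson divisor of degree $k$ and has $c_1(M)=0$. So grading-compatibility cannot simply be deleted from \cite[Theorem~1.1]{To1}. Moreover, every finitely generated subgroup of $\R$ strictly containing $\Z$ is generated by some such $a_1,\dots,a_k$. Thus, among the groups $\tau(H_2(X,M;\Z))\supset\Z$, only $\Z$ itself guarantees a linear formula.

The bound in Theorem~\ref{th:int}(iii) is also optimal. An annulus around the equator has integral $\tau$, its shortest Reeb orbits can have period arbitrarily close to $1$, and $\BS_M$ must involve them.
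\end{remark}

\section{Preparations}\label{sec:prep}
We use the classical transversality, compactness, gluing and orientation theory for Floer's equation in a monotone manifold \cite{HS,MS}. No virtual techniques are needed.

\subsection{The superpotential}
Let $L$ be admissible, so that
$$
\tau=\omega=\mu/2\in\Z\quad\text{on }\pi_2(X,L).
$$
Choose a generic compatible almost complex structure $J_L$ and a generic point $p\in L$. Then $W_L=\sum\pm[\bd u]\in\Z[\pi_1(L,p)]$, where the sum is over Maslov index~2 holomorphic disks with one boundary marked point, mapped to $p$. It does not depend on $J_L$.

\subsection{Floer theory in $X$}
We use the convention $\omega(\cdot,X_H)=dH$. Floer's equation on a Riemann surface $\Sigma$ is $(du-X_K)^{0,1}=0$, where $K$ is a 1-form on $\Sigma$ with values in functions on $X$. In this paper $K$ is always locally the product of a function on $\Sigma\times X$ and a 1-form on $\Sigma$. Its curvature is then just $d_\Sigma K$, with no Poisson bracket term. Far out on a cylindrical end, $K=H\,dt$. Ends with $s\to+\infty$ are inputs, and those with $s\to-\infty$ are outputs.

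A \emph{cap} of a 1-periodic orbit $x$ is a map $v$ from the plane $(\R\times S^1)\cup\{+\infty\}$ with output $x$. We identify caps of equal area, and often drop the cap from the notation. The degree $\deg(x,v)$ is the expected dimension of the space of Floer solutions on this plane in the class of $v$. The complex $CF^*(H)$ is spanned by capped orbits and has finite rank in each degree.

\subsection{Truncated action}\label{sub:action}
Extend $\theta$ slightly beyond $M$. Write $\theta=r\alpha$, where $r$ is the Liouville co-ordinate, $\bd M=\{r=1\}$ and $\alpha=\theta|_{\bd M}$. Let $M_c$ be the domain bounded by $\{r=c\}$. Fix a collar $C=\{r_1\le r\le r_2\}$. We assume $r_1\ge1$ whenever a Lagrangian is involved.

Call the data $(K,J)$ \emph{adapted} if $J$ is cylindrical on $C$, if $K=r\gamma$ on $C$ for a 1-form $\gamma$ on $\Sigma$, and if $d_\Sigma K\le0$ outside $M_{r_1}$. The slopes at the ends are assumed not to be Reeb periods. So each orbit is either \emph{inner}, lying in $M_{r_1}$, or \emph{outer}, lying outside $M_{r_2}$.

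Choose a function $h(r)$ which vanishes for $r\le r_1$, has $h'>0$ for $r>r_1$, and equals $r$ near $r_2$. Define
$$
(\tilde\omega,\tilde K)=
\begin{cases}
(0,0)&\text{on }M_{r_1},\\
(d(h\alpha),\,h\gamma)&\text{on }C,\\
(\omega,K)&\text{outside }M_{r_2},
\end{cases}
$$
and define $\tilde H$ in the same way. The form $\tilde\omega$ is closed and represents $\tau$. It is compatible with $J$ outside $M_{r_1}$, and $\tilde\omega(\cdot,X_K)=d_X\tilde K$ everywhere. The \emph{action} of a capped orbit is
$$
\A(x,v)=\textstyle\int v^*\tilde\omega+\int\tilde H(x)\,dt .
$$
It equals $\tau(v)$ for an inner orbit, and $\int v^*\omega+\int H(x)\,dt$ for an outer one. In particular it does not change if $C$ is replaced by a smaller collar.

Let $u$ be a solution whose boundary, if any, is mapped to $M_{r_1}$. Its \emph{gain} is
$$
\Gamma(u)=\textstyle\int u^*\tilde\omega+\sum_{\rm outputs}\int\tilde H\,dt-\sum_{\rm inputs}\int\tilde H\,dt .
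$$
It is additive under cutting and gluing. Suppose the inputs $x_i$ are capped. If $u$ is a punctured plane with output $y$, then $y$ inherits a cap and $\Gamma(u)=\A(y)-\sum\A(x_i)$. If $u$ is a punctured disk and $\bar u$ is the disk obtained by attaching the caps, then $\Gamma(u)=\tau(\bar u)-\sum\A(x_i)$.

The next lemma is a form of the integrated maximum principle \cite[Section~7]{AS}.

\begin{lemma}\label{lem:gain}
For adapted data on a connected surface,
\begin{equation}\label{eq:energy}
\Gamma(u)=\tilde E(u)-\textstyle\int_\Sigma (d_\Sigma\tilde K)(u),\qquad \tilde E(u)=\frac12\int_\Sigma|du-X_K|^2_{\tilde\omega,J}.
\end{equation}
Hence $\Gamma(u)\ge\tilde E(u)\ge0$. If $\Gamma(u)=0$ and $u$ meets $M_{r_1}$, then $u$ is contained in $M_{r_1}$.
\end{lemma}

\begin{proof}
The usual energy identity only uses that $\tilde\omega$ is closed and $J$-invariant and that $\tilde\omega(\cdot,X_K)=d_X\tilde K$. There is no boundary term, since $\tilde K=0$ on $M_{r_1}$. If $\tilde E(u)=0$, then $du=X_K$ wherever $u$ is outside $M_{r_1}$. As $dr(X_K)=0$ on $C$, the function $r\circ u$ is locally constant where it takes values in $(r_1,r_2)$. So $u$ cannot leave $M_{r_1}$.
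\end{proof}

\begin{lemma}\label{lem:nobubble}
Consider a Gromov--Floer limit of solutions for adapted data on punctured disks, with boundary on $L$ and $\mu(\bar u)=2$, in which the domain does not split into several disks. Suppose that all inputs have positive action. If there are no inputs, suppose that an interior marked point is mapped outside $M_{r_2}$. Then the limit has no disk bubbles.
\end{lemma}

\begin{proof}
The gains of the components, the areas of the bubbles and the actions of the inputs are non-negative and add up to $1$. A disk bubble has area at least $1$. If there is one, then there are no inputs and no other bubbles, and all gains vanish. By Lemma~\ref{lem:gain} the rest of the curve lies in $M_{r_1}$, contradicting the condition at the marked point.
\end{proof}

\subsection{S-shaped Hamiltonians}\label{sub:ham}
Take $1<r_1<r_2<r_3<r_4$ close to $1$, and call $B=\{r_3\le r\le r_4\}$ the \emph{barrier}. Choose a real linear combination $Z$ of closed co-oriented codimension~2 submanifolds of $X\setminus M_{r_4}$ which is dual to $\tau$. It exists because every integral class in $H^2(X,M_{r_4})$ is dual to such a submanifold. Next, fix two functions.
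\begin{itemize}
\item $G\colon X\to[1,\infty)$ is constant on $M$ and on a neighbourhood of $\overline{X\setminus M_{r_3}}$. In between it is a non-decreasing function of $r$, equal to $r$ near $C$ and concave for $r\ge r_2$.
\item $f\colon S^1\times X\to\R$ is $C^2$-small and vanishes near $M_{r_2}$. For $r_2\le r\le r_4$ it is a concave function of $r$, with constant slope $-\epsilon$ near $B$, where $\epsilon>0$ is smaller than all Reeb periods. Outside $M_{r_4}$ it is a time-dependent perturbation of a Morse function. Its orbits there are non-degenerate and non-constant, and they bound tiny disks disjoint from $Z$.
\end{itemize}
Choose $\sigma\ge3$ so that none of the numbers $\sigma_w=(2w-1)\sigma$, $w\ge1$, is a Reeb period. Put
$$
H_w=\sigma_wG+f_w,\qquad |f_w|\le1/2,
$$
where $f_w-f$ is a small generic time-dependent function supported in the interior of $M_{r_3}$ and away from $C$. The orbits of $H_w$ are non-degenerate and avoid $C\cup B$. By genericity we also arrange that
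\begin{equation}\label{eq:generic}
\text{no orbit $x$ of $H_w$ has $\dot x(t)\in\R X_G$ for all $t$.}
\end{equation}
All orbits avoid $Z$, so a capped orbit has an intersection number $N(x,v)=v\cdot Z\in\R$.

\begin{lemma}\label{lem:N}
If each $f_w-f$ is small enough, then $N=\A$ on inner orbits and $N<\A$ on outer orbits.
\end{lemma}

\begin{proof}
For an orbit in $M_{r_4}$ we have $N=\tau(v)$, which settles the inner case. For $r_2\le r\le r_4$, the unperturbed Hamiltonian $\sigma_wG+f$ is a concave function $q(r)$, equal to $\sigma_wr$ near $r_2$. On its orbits $q'<\sigma_w$, and
$$
\A-N=q-rq'\ge r_2(\sigma_w-q')>0 .
$$
These orbits form a compact set, so the inequality survives a small perturbation. For an orbit outside $M_{r_4}$, the difference $\A-N$ is $\int H_w(x)\,dt\ge5/2$ up to the area of a tiny disk.
\end{proof}

\section{Proof}\label{sec:proof}

\subsection{Domains}
Let $F$ be a finite set of \emph{sprinkles}, each assigned to one of the labels $1,\dots,k$. Let $\mathcal R_{k,F}$ be the space of distinct points $z_1,\dots,z_k\in\C$ and radii $\varrho_j>0$, $j\in F$, modulo translations and simultaneous positive dilations. For $2k+|F|\ge3$ it has dimension $2k+|F|-3$, and it compactifies to a manifold with corners \cite[Section~2.4]{BES1}. At a codimension one face, a set of points collapses together with some of their radii. They form a new plane, whose output $\infty$ is attached at a new point of the old surface. Their remaining sprinkles pass to that new point.

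Define $\mathcal S_{k,F}$ in the same way, with points in the half-plane $\{\operatorname{Re}z>0\}$, radii in $(0,\infty]$, and vertical translations only. It has dimension $2k+|F|-2$. We view the half-plane as a disk with the boundary marked point $\infty$. We add the same collision strata to $\mathcal S_{k,F}$, but no strata where the disk splits. The configurations of bounded hyperbolic diameter then form compact subsets. In both cases asymptotic markers point in the positive real direction.

Each point $z_i$ has an integer weight $w_i\ge0$, and at most one weight is zero. A point of positive weight is an input puncture for $H_{w_i}$. A point of weight zero is \emph{the marked point}: it is not removed, and it must be mapped to $Z$. The output of a plane has weight $w_0=\sum w_i+|F|$. A disk must have boundary on $L$, send $\infty$ to $p$, and satisfy $\mu(\bar u)=2$.

\subsection{Floer data}\label{sub:data}
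We choose data $(K,J)$ over these spaces, subject to the following rules.
\begin{enumerate}
\item[(a)] They are invariant under relabelling points and sprinkles, and compatible with gluing at the collision faces.
\item[(b)] On a face $\varrho_j=\infty$ they are the data with the sprinkle $j$ forgotten.
\item[(c)] If the marked point carries no sprinkle, they are the data with that point forgotten. If this leaves a cylinder without sprinkles, we use Floer's translation-invariant equation for $H_w$. If it leaves an empty disk, we use $K=0$ and $J=J_L$.
\end{enumerate}
First choose cylindrical ends obeying these rules, as in \cite[Section~2.5]{BES1}. On disks, we keep the ends and the gluing necks within hyperbolic distance $1$ of the points $z_i$. Gluing in a translation-invariant cylinder from (c) creates no new neck; it only moves the marked point into an existing end or neck.

Let $\chi(s)$ be a non-decreasing function, equal to $0$ near $s\le0$ and to $1$ for $s\ge1$. Except in the two special cases of (c), we take
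$$
K=G\gamma+\textstyle\sum\phi(s)f_w\,dt,\qquad d\gamma\le0,
$$
where the sum is over the ends and necks, and $w$ is the weight of each. On an end $\{\pm s\ge0\}$ we require
$$
\gamma=\big(\sigma_w\pm(1-\chi(|s|))\big)\,dt,\qquad \phi=\chi(|s|),
$$
so that $K=H_w\,dt$ for $|s|\ge1$. On a neck, $\gamma$ is glued from two such ends, and $\phi$ is the glued function multiplied by a constant in $[0,1]$. Since $G\ge1$ and $|f_w|\le1/2$, we have $d_\Sigma K\le0$.

Such data exist by induction. The conditions on $\gamma$ are convex, and on a disk they can always be met. On a plane with $m$ input punctures they can be met if $\sigma_{w_0}-1\ge\sum_{w_i>0}(\sigma_{w_i}+1)$. This reads $(2|F|+m-1)\sigma\ge m+1$, which holds when $m\ge2$ or $F\neq\emptyset$. Near the boundary of the parameter space the data are prescribed by (a) and (b). Moving inwards, we first scale $\phi$ to zero on all necks, and then interpolate linearly to any invariant choice of $\gamma$.

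We make the ends, the boundary neighbourhoods and the cut-off functions in this induction independent of the values of the positive weights. Therefore:
\begin{enumerate}
\item[(d)] For bounded $k$ and $|F|$, the punctured planes, with their forms $\sum\phi\,dt$, belong to finitely many compact families of possibly broken surfaces. On sufficiently long necks, $\phi=1$ except within distance $1$ of the two boundary circles.
\end{enumerate}

The almost complex structures depend on the domain, are uniformly tame in each family, and equal $J_L$ along the boundary of a disk. All of them, including $J_L$, equal one fixed cylindrical structure on $C\cup B$. So the data are adapted. The data on planes are chosen once, without reference to $L$.

We achieve regularity as in \cite{AS}, by invariant perturbations of $J$ away from $C\cup B$, decaying rapidly on the ends and at the boundary of the parameter space. For translation-invariant cylinders this is standard. For other solutions it suffices to have a point mapped outside $C\cup B$ where $du\ne X_K$. Suppose there is none. Since $X_K$ preserves $r$ near $C\cup B$, the curve cannot reach this set from its ends or its boundary, so $du=X_K$ everywhere. If there is an end, $u$ coincides on it with its asymptotic orbit. As $\phi=0$ at $s=0$, this contradicts \eqref{eq:generic}. Otherwise $u$ is the constant disk at $p$, which misses $Z$. The data in (c) are not perturbed separately. We ask instead that the evaluation maps of the unmarked moduli spaces be transverse to $Z$, which is also generic.

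Sphere bubbles do not occur in moduli spaces of dimension $e\le1$. Indeed, all non-constant spheres leave $M_{r_4}$, so the simple ones are generically regular. Deleting the bubbles lowers the expected dimension by at least $2$, unless the marked point lies on a single bubble of Chern number~1. In that case deleting it frees the constraint $Z$ and leaves dimension $e$. But the curve must then meet a Chern number~1 sphere at its marked point, which is a condition of codimension~2. This also excludes such a sphere attached to a trivial cylinder or to the constant disk.

\subsection{The disk does not split}
\begin{lemma}\label{lem:split}
Fix $k$, $F$, the weights, and capped inputs of positive action. There are no solutions over points of $\mathcal S_{k,F}$ at which $\{z_1,\dots,z_k\}$ has sufficiently large hyperbolic diameter.
\end{lemma}

\begin{proof}
Subtracting $(\min G)\gamma$ from $K$ does not change the equation, and makes $K$ vanish on $L$ along the boundary. The curvature is then at most $\frac12\sum|\phi'|\,ds\wedge dt$. Also, $\int u^*\omega$ is fixed by $\mu(\bar u)=2$. So the ordinary energy of $u$ is uniformly bounded.

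Suppose the diameter is large. Project the points orthogonally to the geodesic through two that are far apart. The projections leave a long gap. Over its middle lies a long conformal strip, with sides on the boundary of the disk, which separates the $z_i$ into two non-empty sets and avoids all ends and necks. By the energy bound, $du-X_G\otimes\gamma$ is $L^2$-small on some arc across this strip. The arc starts on $L$ and $X_G=0$ on $M$, so its image is short and stays in a tubular neighbourhood of $L$ in $M$.

Cut $\bar u$ along the arc. The boundaries of the two resulting disks can be pushed into $L$ within $M$, so their relative areas are integers. Both are positive by Lemma~\ref{lem:gain}, because each disk contains an input of positive action or a point mapped to $Z$. But their sum is $1$.
\end{proof}

\subsection{Operations}
Let $\eta$ be a formal variable of degree $-1$ with $\eta^2=0$. Let
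$$
\g\subset\textstyle\bigoplus_{w\ge1}CF^*(H_w)[\eta]
$$
be the span of the generators $x$ and $\eta x$ with $\A(x)>0$, graded by $\deg$. The factor $\eta$ does not affect $\A$ or $N$, and we regard $N$ as a diagonal operator on $\g$. Put $\g^+=\g\oplus\R\zeta\oplus\R\eta\zeta$, where the symbol $\zeta$ has degree $2$ and stands for the marked point.

Take $k$ generators of $\g^+$, at most one of which involves $\zeta$. Place one sprinkle on each input which carries $\eta$. Counting rigid disks over $\mathcal S_{k,F}$ defines $\CO_X^k$, with values in $\R[\pi_1L]$. Counting rigid planes over $\mathcal R_{k,F}$ defines the $\eta$-free part of an operation $\ell^k_X$. For $k=1$ and $F=\emptyset$ we use the Floer differential $\bd$, with $\bd\zeta=0$. As in \cite{AS,BES1}, the remaining part is determined by graded commutation with $\bd_\eta$: it is $\eta$ times the signed sum of the counts with one sprinkle omitted. Finally, we subtract $\bd_\eta$ from $\ell_X^1$. Thus
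$$
\ell^1_X(\eta x)=\kappa x-x-\eta\,\bd x,\qquad \ell_X^1(\eta\zeta)=c-\zeta,
$$
where $\kappa$ is a continuation map and $c\in CF^2(H_1)$ counts planes through $Z$. All output orbits have positive action, by Lemma~\ref{lem:gain} and, in the case of $c$, by Lemma~\ref{lem:gap} below.

Now restrict the unmarked data to $M_{r_2}$ and extend them linearly to the completion of $M$. The same definitions give the telescope complex $SC^*(M)$ and its operations $\ell^k$ and $\CO_L^k$. These are the operations in Theorem~\ref{th:main}. The inner generators of $\g$ of action $a$ and degree $i$ form a basis of $SC^{i-2a}(M)_a$.

\begin{proposition}\label{prop:rel}
Let $y_1,\dots,y_k\in\g^+$ be generators, at most one of which involves $\zeta$, and let $x_1,\dots,x_k\in\g$ be generators. In {\rm(i)} and {\rm(ii)} the sums are over non-empty $I\subset\{1,\dots,k\}$, with Koszul signs.
\begin{enumerate}
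\item[(i)] $\sum\pm\,\ell_X^{k-|I|+1}(\ell_X^{|I|}(y_I),y_{I^c})=0$.
\item[(ii)] $\sum\pm\,\CO_X^{k-|I|+1}(\ell_X^{|I|}(y_I),y_{I^c})=0$.
\item[(iii)] $\CO_X^1(\zeta)=W_L$, and for $k\ge1$,
\begin{align*}
\ell_X^{k+1}(\zeta,x_1,\dots,x_k)&=\big(N-\textstyle\sum N(x_i)\big)\,\ell_X^k(x_1,\dots,x_k),\\
\CO_X^{k+1}(\zeta,x_1,\dots,x_k)&=\big(1-\textstyle\sum N(x_i)\big)\,\CO_X^k(x_1,\dots,x_k).
\end{align*}
\item[(iv)] Put $a=\sum\A(x_i)$. All terms of $\ell_X^k(x_1,\dots,x_k)$ have action at least $a$, and $\CO_X^k(x_1,\dots,x_k)=0$ if $a>1$. Suppose all $x_i$ are inner. Then the terms of action $a$ add up to $\ell^k(x_1,\dots,x_k)$, and if $a=1$ then $\CO_X^k(x_1,\dots,x_k)=\CO_L^k(x_1,\dots,x_k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) There are no sphere bubbles, so a one-dimensional moduli space ends when a Floer cylinder breaks off or when the domain reaches a codimension one face. Faces where two or more sprinkles pass to the new point contribute zero, since exchanging two of them preserves the data and reverses the orientation. Faces where no sprinkle passes, or exactly one does, give the $\eta$-free part and the $\eta$-part of the inner operation, respectively. This proves the $\eta$-free component of (i), and the rest follows by commutation with $\bd_\eta$. The parameter spaces, and so the signs, are those of the $L_\infty$ relations in \cite{BES1}. The marked point behaves as an input of degree $2$, since $Z$ is a co-oriented cycle of codimension $2$.

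(ii) By Lemmas~\ref{lem:split} and~\ref{lem:nobubble}, the same degenerations occur here, and the only additional ones are the faces $\varrho_j=\infty$. Orient $\mathcal S_{k,F}$ by fixing $z_1$ and using the complex orientation for the other points, with each $\eta$ standing for the orientation of its radius. The collision faces have the same local models as in (i), hence the same relative signs. The face $\varrho_j=\infty$ has the opposite sign to the face $\varrho_j=0$, which contributes $\kappa x$ or $c$. By rule (b) it therefore contributes the term $-x$ of $\ell^1_X(\eta x)$, or the term $-\zeta$ of $\ell^1_X(\eta\zeta)$.

(iii) By rule (c), the left sides count rigid unmarked solutions $u$ together with a point of $u^{-1}(Z)$. So $u$ is counted $u\cdot Z$ times. For a plane with output $y$ this number is $N(y)-\sum N(x_i)$. For a disk it is $\tau(\bar u)-\sum N(x_i)$, and $\tau(\bar u)=1$. For the empty disk we get $W_L$.

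(iv) By Lemma~\ref{lem:gain}, gains are non-negative, and a solution with an inner input and zero gain lies in $M_{r_1}$. Conversely, solutions in the completion stay in $M_{r_1}$ by the maximum principle, and they have zero gain.
\end{proof}

\subsection{Curves through $Z$ gain action}
The following estimate is in the spirit of the crossing energy bounds of Usher \cite{Us} and Hein \cite{He}; compare also \cite{Gr}. The point is its uniformity in the weights.

\begin{lemma}\label{lem:gap}
For each $k\ge0$ there is $\hbar_k>0$ with the following property. Let $u$ be a solution on a plane with $k$ input punctures of any weights, with the marked point, and with at most one sprinkle on each of these points. Then $\Gamma(u)\ge\hbar_k$.
\end{lemma}

\begin{proof}
Let $Y$ be the middle level set of $r$ in the barrier $B$.

\emph{Case 1: $u$ misses $Y$.} Since $u$ meets $Z$, it lies outside $M_{r_3}$, where $\tilde K=K$. If the equation is not translation-invariant, then $-d_\Sigma K=\chi'(-s)(G+f)\,ds\wedge dt$ on the output end. So $\Gamma(u)\ge1/2$ by \eqref{eq:energy}. Otherwise $u$ is a non-trivial Floer cylinder for $f$, and $\Gamma(u)$ is a positive difference of two actions of orbits of $f$ outside $M_{r_4}$. These differences lie in finitely many cosets of $\Z$, independent of the weights.

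\emph{Case 2: $u$ meets $Y$.} Suppose there is a sequence $u_\nu$ of such solutions with $\Gamma(u_\nu)\to0$. Their energies in $B$ tend to zero. In $B$ the structure $J$ is fixed and $X_K=X_f\otimes\sum\phi\,dt$. By (d), the domains have conformal metrics of uniformly bounded geometry in which this term is uniformly $C^\infty$-bounded. Moreover, each point is within a bounded distance of an annulus $[s,s+1]\times S^1$ on which $\phi=1$.

Let $\psi\colon X\to[r_3,r_4]$ be the continuous function which equals $r$ on $B$ and is locally constant elsewhere. Put $\psi_\nu=\psi\circ u_\nu$. Since $dr(X_f)=0$ on $B$, we have $\|d\psi_\nu\|_{L^2}\to0$.

Fix a small $\delta>0$. Every point of the domain is the centre of a disk $\Delta$, of radius between $\delta$ and $2\delta$, on whose boundary $\psi_\nu$ oscillates by $o(1)$. Over $\Delta\cap u_\nu^{-1}(B)$ the graph of $u_\nu$ is pseudoholomorphic and has area $O(\delta^2)+o(1)$. Suppose that the interval $\psi_\nu(\Delta)$ extends by $2\lambda$ beyond $\psi_\nu(\bd\Delta)$. Then $\psi_\nu$ takes a value on $\Delta$ at distance at least $\lambda$ from $\psi_\nu(\bd\Delta)\cup\{r_3,r_4\}$. The monotonicity lemma at the corresponding point of the graph bounds the area below by a fixed multiple of $\lambda^2$. Hence $\psi_\nu$ oscillates by $O(\delta)+o(1)$ on every disk of radius $\delta$.

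By the Poincar\'e inequality, the means of $\psi_\nu$ over two such disks at bounded distance differ by $o(1)$. As $\delta$ is arbitrary, $\psi_\nu$ tends uniformly to $r(Y)$ within any bounded distance of $u_\nu^{-1}(Y)$. In particular it does so on an annulus where $\phi=1$. On some circle of this annulus, $\|\bd_tu_\nu-X_f\|_{L^2}\to0$. A subsequence of these loops converges to a 1-periodic orbit of $X_f$ in $Y$. There is no such orbit, because $\epsilon$ is smaller than all Reeb periods.
\end{proof}

\subsection{A flow of Maurer--Cartan elements}
Let $\mathcal X$ be the smallest set of generators of $\g$ which contains those occurring in $c$, and those occurring in $\ell_X^{k+1}(\eta\zeta,x_1,\dots,x_k)$ whenever $k\ge1$ and $x_i\in\mathcal X$. They all have degree $2$.

\begin{lemma}\label{lem:finite}
For each $\Lambda$, only finitely many elements of $\mathcal X$ have action at most $\Lambda$.
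\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gap}, a generator produced from $x_1,\dots,x_k$ has action at least $\sum\A(x_i)+\hbar_k$, and all actions in $\mathcal X$ are at least $\hbar_0$. So below action $\Lambda$ only operations with $k\le\Lambda/\hbar_0$ are used, and they can be nested only a bounded number of times. Each round produces finitely many generators.
\end{proof}

For a formal sum $b=\sum_{x\in\mathcal X}b_xx$, define the deformed operations
$$
\ell_b^j(y_1,\dots,y_j)=\sum_{k\ge0}\frac1{k!}\,\ell_X^{j+k}(y_1,\dots,y_j,b,\dots,b),
$$
and similarly $\CO_b^j$, with the conventions $\ell^0_X=0$ and $\CO^0_X=W_L$. By Lemma~\ref{lem:finite}, the first sums are finite below any action and the second are finite. Parts (i)--(iii) of Proposition~\ref{prop:rel} give
\begin{align}
\ell^1_b\ell^1_b(\eta\zeta)&=-\ell_b^2(\ell_b^0,\eta\zeta),&
\CO_b^1\ell^1_b(\eta\zeta)&=-\CO_b^2(\ell_b^0,\eta\zeta),\label{eq:gauge}\\
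\ell_b^1(Nb+\zeta)&=N\ell_b^0,&
\CO_b^1(Nb+\zeta)&=\CO_b^0.\label{eq:euler}
\end{align}
Consider the differential equation
\begin{equation}\label{eq:ode}
\frac{db}{dT}=Nb+\zeta+\ell_b^1(\eta\zeta),\qquad b(0)=0 .
\end{equation}
The term $\zeta$ cancels against the one in $\ell^1_X(\eta\zeta)=c-\zeta$. In co-ordinates the equation reads
$$
db_x/dT=N(x)\,b_x+P_x(b),\qquad x\in\mathcal X .
$$
By Lemmas~\ref{lem:gap} and~\ref{lem:finite}, $P_x$ is a polynomial, and each of its monomials $b_{x_1}\cdots b_{x_k}$, $k\ge0$, satisfies $\sum\A(x_i)<\A(x)$. So there is a unique solution for all $T$, given by induction on the action:
\begin{equation}\label{eq:duhamel}
b_x(T)=e^{N(x)T}\int_0^Te^{-N(x)s}P_x(b(s))\,ds .
\end{equation}

\begin{lemma}\label{lem:flow}
Along this solution, $\ell^0_{b(T)}=0$ and $\CO^0_{b(T)}=e^TW_L$.
\end{lemma}

\begin{proof}
By \eqref{eq:gauge}--\eqref{eq:ode},
$$
\frac d{dT}\,\ell_b^0=\ell_b^1\Big(\frac{db}{dT}\Big)=N\ell_b^0-\ell_b^2(\ell_b^0,\eta\zeta).
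$$
The last term strictly raises action, by Lemma~\ref{lem:gap}. If $\ell^0_{b(T)}$ were not identically zero, take a generator $y$ of least action whose coefficient $e(T)$ is not identically zero. Then $e'=N(y)e$ and $e(0)=0$, a contradiction. The same computation for disks now gives $\frac d{dT}\CO_b^0=\CO_b^0$, and $\CO_b^0=W_L$ at $T=0$.
\end{proof}

\begin{lemma}\label{lem:limit}
For each $x\in\mathcal X$ the limit $\beta(x)=\lim_{T\to\infty}e^{-\A(x)T}b_x(T)$ exists. It vanishes if $x$ is outer.
\end{lemma}

\begin{proof}
By induction on the action, $P_x(b(s))=O(e^{(\A(x)-\delta)s})$ for some $\delta>0$. Now use Lemma~\ref{lem:N}. If $x$ is inner, then $N(x)=\A(x)$ and the integral in \eqref{eq:duhamel} converges as $T\to\infty$. If $x$ is outer, we may decrease $\delta$ so that $N(x)<\A(x)-\delta$. Then \eqref{eq:duhamel} gives $b_x(T)=O(e^{(\A(x)-\delta)T})$.
\end{proof}

\subsection{Concluding the proof}
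Define
$$
\beta_a=\sum_{x\in\mathcal X,\ \A(x)=a}\beta(x)\,x .
$$
Only inner generators occur, so $\beta_a\in SC^{2-2a}(M)_a$. Lemma~\ref{lem:finite} gives the required finiteness, and the definition does not involve $L$.

Take an inner generator $y$ of action $a$. Its coefficient in $\ell^0_{b(T)}$ is zero by Lemma~\ref{lem:flow}. It is also a finite combination of monomials $b_{x_1}\cdots b_{x_k}$ with $\sum\A(x_i)\le a$. Multiply it by $e^{-aT}$ and let $T\to\infty$. By Lemma~\ref{lem:limit}, only monomials with all $x_i$ inner and $\sum\A(x_i)=a$ survive. By Proposition~\ref{prop:rel}(iv), the limit is the coefficient of $y$ in the left side of \eqref{eq:mc}. This proves \eqref{eq:mc}.

In the same way, multiply the identity
$$
e^TW_L=W_L+\sum_{k\ge1}\frac1{k!}\,\CO_X^k(b(T),\dots,b(T))
$$
by $e^{-T}$ and let $T\to\infty$. On the right, only inner inputs of total action $1$ survive, and on them $\CO_X^k=\CO_L^k$. The result is \eqref{eq:main}, and Theorem~\ref{th:main} is proved.\qed

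\section{Integral subdomains}\label{sec:int}
We now prove Theorem~\ref{th:int}, working over $\Z$. Let $C=\{r_1\le r\le r_2\}$ be any collar, possibly inside $M$. Let $Z\subset X\setminus M_{r_2}$ be a closed co-oriented submanifold dual to the lift of $\tau$. Call a non-degenerate Hamiltonian \emph{linear} if near $C$ it is a positive multiple of $r$, with slope not a Reeb period. Write $H\prec H'$ if $H'-H>1$ on $\overline{X\setminus M_{r_1}}$. Almost complex structures are cylindrical on $C$ and generic elsewhere.

\subsection{Slow homotopies}
In \cite{To1}, the divisor is used to exclude outer orbits. Here we exclude them by turning the Hamiltonian on slowly.

\begin{lemma}\label{lem:slow}
Let $H\prec H'$, where $H'$ is linear and $H$ is linear or zero. Consider the homotopy $H+\lambda(s)(H'-H)$, where $\lambda$ is non-increasing from $1$ to $0$ and $\|\lambda'\|_{L^2}$ is sufficiently small. Let $u$ be a continuation cylinder whose input has positive action or, if $H=0$, a plane with $u(+\infty)\in Z$. If the output $y$ has $\A(y)\le1$, then $y$ is inner and $\A(y)=1$.
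\end{lemma}

\begin{proof}
The data are adapted, and $\tilde E(u)\le\Gamma(u)\le1$. Choose $r_1<r''<r'<r_2$ so that $h(r)=r$ for $r\ge r''$. Let $\psi\colon X\to[0,1]$ be a smooth function of $r$ which is $0$ on $M_{r''}$ and $1$ outside $M_{r'}$. Then $\tilde H'-\tilde H\ge m\psi$ for a constant $m>1$.

Suppose every loop $u(s,\cdot)$ meets $\{\psi=1\}$. The Hamiltonian vector fields preserve $\psi$, so $\bd_t(\psi\circ u)=d\psi(J\bd_su)$. Hence $\psi(u(s,t))\ge1-c_0e(s)$, where $e(s)^2=\int|\bd_su|^2_{\tilde\omega,J}\,dt$ and $c_0$ depends only on $\psi$. By \eqref{eq:energy} and the Cauchy--Schwarz inequality,
$$
1\ge\Gamma(u)\ge m\int|\lambda'(s)|\,(1-c_0e(s))\,ds\ge m\,(1-c_0\|\lambda'\|_{L^2}).
$$
This is false when $\|\lambda'\|_{L^2}$ is small. So some loop $u(s_0,\cdot)$ lies in $M_{r'}$.

Cut $u$ along this loop, and apply Lemma~\ref{lem:gain} to both halves with the collar $\{r'\le r\le r_2\}$. The half $s\ge s_0$, capped if necessary, is a disk of positive relative area $a$. By integrality, $a\ge1$. The half $s\le s_0$ has gain $\A(y)-a\le0$. So its gain is zero, it lies in $M_{r'}$, and $\A(y)=a=1$.
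\end{proof}

\subsection{The Borman--Sheridan class}
Take a linear $H\succ0$. Let $c\in CF^2(H)$ be the cocycle counting planes with $u(+\infty)\in Z$, for a homotopy as in Lemma~\ref{lem:slow}. By that lemma,
$$
c=b+(\text{terms of action}>1),
$$
where $b$ is a combination of inner orbits of action $1$, so that $|b|=0$. By Lemma~\ref{lem:gain}, the differential and the adapted continuation maps of $X$ act on such orbits as those of $M$, modulo action greater than $1$. So $b$ is a cocycle in the Floer complex of $M$. We let $\BS_M\in SH^0(M;\Z)$ be its class.

\begin{lemma}
The class $\BS_M$ depends only on $M\subset X$, $\theta$ and the lift of $\tau$.
\end{lemma}

\begin{proof}
First fix the collar. Take two sets of choices, giving cocycles $c_0,c_1$ with inner parts $b_0,b_1$. Let $\kappa_0,\kappa_1$ be adapted continuation maps to a common linear Hamiltonian $H'$. The usual homotopy argument gives $\kappa_0c_0-\kappa_1c_1=\bd e$. Here $e$ counts planes for a path of adapted data, with $u(+\infty)$ on a cobordism between the two cycles $Z$ outside $M_{r_2}$. Such a plane either has $\tilde E>0$, or is constant and has gain $\int H'\,dt>0$. So all terms of $e$ have positive action.

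Apply a slow continuation map $\kappa$ to a linear Hamiltonian $H''\succ H'$. By Lemma~\ref{lem:slow}, the terms of $\kappa e$ of action at most $1$ are inner and have action $1$. Taking the action $1$ part of $\kappa\kappa_0c_0-\kappa\kappa_1c_1=\bd\kappa e$ shows that $b_0$ and $b_1$ have the same class in $SH^0(M;\Z)$.

Given two collars, choose all data for a collar containing both. The same cochain $b$ then serves for each. Since collars inside $M$ are allowed, the extension of $\theta$ beyond $M$ does not matter either.
\end{proof}

\subsection{Proof of Theorem~\ref{th:int}}
(i) We use Tonkonog's domain-stretching. Write the disk as $([0,\infty)\times S^1)\cup\{+\infty\}$. Consider Maslov index~2 solutions with boundary on $L$, with $u(0,0)=p$ and $u(+\infty)\in Z$, for the data $K=\lambda(s-R)H\,dt$. For $R\ll0$ these are holomorphic disks with a point on $Z$. Each disk has intersection number $\tau=1$ with $Z$, so the count is $W_L$.

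As $R$ varies, disk bubbles are excluded by Lemma~\ref{lem:nobubble}, and sphere bubbles as in Subsection~\ref{sub:data}. As $R\to\infty$, the solutions break into a plane counted by $c$ and a half-cylinder with boundary on $L$. If they break along $y$, the half-cylinder has gain $1-\A(y)$. By Lemma~\ref{lem:gain}, only the terms of $b$ contribute, and their half-cylinders lie in $M_{r_1}$. So the count equals $\CO_L(b)$.

(ii) Recall that the Viterbo map is defined by step-shaped Hamiltonians $H$, as the projection onto the orbits in the innermost region of $M'$ \cite[Section~9]{Ri}. These Hamiltonians have a large constant slope on a collar $C'\subset M'$, are nearly constant on $M\setminus M'$, and have another large constant slope on a collar $C$ just outside $M$. Extend $H$ to $X$ by flattening it beyond $C$ and perturbing.

For each of the two collars, adding a constant makes $H$ linear with $H\succ0$, and this does not change the solutions. So for a sufficiently slow homotopy, the same cocycle $c$ defines both classes. Its terms of relative area $1$ inside $C$ represent $\BS_M$, and those inside $C'$ represent $\BS_{M'}$. The projection takes the former to the latter.

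(iii) Choose $r_1>1$. Any slope in $(1/r_1,1)$ which is not a Reeb period is then the slope of a linear Hamiltonian $H\succ0$.\qed

\end{document}
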